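\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}{Example}[section]

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\inte}{\mathrm{int}}

\begin{document}

\title{Topological Completeness for Higher-Order Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
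\maketitle

\begin{quote}
\textsc{Abstract.} We prove completeness theorems for the higher-order S4 of Awodey, Kishida and Kotzsch. Their calculus is incomplete for its topos semantics, and what it lacks is exactly a modal principle of unique choice. With that principle it is also strongly complete for sheaves over topological spaces. Here function types are full exponentials, necessity is interior, and the type of propositions is determined by two further topologies. For countable theories the space can be taken to be a subset of $\RR^3$ of dimension at most one. This is optimal: a single consistent sentence has no model over any zero-dimensional metrizable space, over any subset of the plane, or over any Polish space. In particular, the McKinsey--Tarski theorem does not extend to higher order.
\end{quote}

\section*{Introduction}

In the topological semantics for modal logic, a proposition is a subset of a space and $\Box$ is the interior operator. McKinsey and Tarski \cite{MT} showed that propositional S4 is complete for this reading, and indeed for any one separable metric space without isolated points. To interpret quantifiers, one lets the domain vary over the space as a sheaf. Awodey and Kishida \cite{AK08,AK12} proved first-order S4 complete for such models, and Kremer \cite{Kremer} showed that, in the absence of equality, the rational line with a constant domain suffices. Other first-order completeness theorems use categorical models \cite{MR95} or product topologies \cite{GM}.

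The step to higher-order logic was taken by Awodey, Kishida and Kotzsch \cite{AKK}. They interpret the type of propositions by a frame $H$ in an elementary topos $\E$, and obtain both equality and $\Box$ from the canonical adjunction
\[
i:\Omega_\E\rightleftarrows H:\tau .
\]
They prove that a higher-order version of S4, with modalized extensionality principles, is sound for these \emph{algebraic models}. Completeness is left to a separate paper, announced as an extension of \cite{AK12}.

There are two obstacles to a converse of their soundness theorem. The first is that in a topos every functional relation is the graph of a function, and the calculus cannot prove this. The second concerns the passage from elementary toposes to spaces. The axiom $\forall p\,(p\Rightarrow\Box p)$ forces $H=\Omega_\E$, and Awodey and Butz \cite{AB} point out that, by G\"odel's incompleteness theorem, higher-order logic is incomplete for that interpretation in Grothendieck toposes. So over a space, the propositions cannot always form a complete Heyting algebra. For classical non-modal logic, the remedy in \cite{AB} is to keep the full exponentials and to let propositions be clopen sets.

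We use a common generalization of the two semantics. A set carries three topologies $\cT\subseteq\cR\subseteq\cS$. Types are sheaves for $\cT$, and a proposition is a set that is $\cR$-open and $\cS$-closed. The operator $\Box$ is the $\cT$-interior, and the intuitionistic connectives use the $\cR$-interior. For classical logic one takes $\cR=\cS$. If $\cS$ is discrete, these are models in the sense of \cite{AKK}; if all three topologies agree, they are the models of \cite{AB}.

The aim of this paper is to determine the logic of both kinds of model, and to find how simple the space can be. We show the following.
\begin{enumerate}
\item The sequents valid in all algebraic models of a theory are exactly those derivable with modal unique choice (theorem \ref{thm:alg}). This principle is independent of the calculus of \cite{AKK}, but is not needed when all exponentials are power types.
\item Every algebraic model in a small topos embeds fully in a topological one (theorem \ref{thm:rep}). Hence the calculus with unique choice, whether intuitionistic or classical, is strongly complete for topological models. For a countable theory, one subspace of $\RR^3$ of dimension at most one suffices (corollary \ref{cor:main}).
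\item Neither of the numbers $1$ and $3$ can be lowered, and the space cannot be required to be Polish (theorem \ref{thm:neg}). Thus the logic is incomplete for the rationals, for the Cantor space, and for every $\RR^n$.
\end{enumerate}

The first result uses the standard construction of a topos from a type theory \cite{LS,HJP}. Kotzsch's dissertation \cite{Kotzsch} is devoted to the same semantics. We have not been able to consult its text or the paper announced in \cite{AKK}, and we claim no priority for that construction. The main contributions are the second and third results. The second builds on the spaces of labelled models of Joyal--Moerdijk and Butz--Moerdijk \cite{JM,BM}, on which \cite{AB} also rests. We adapt them to the modality and replace them by metrizable spaces, borrowing the defining condition of N\"obeling's universal curve. The metrizability and the bound on dimension strengthen \cite{AB} even for non-modal logic.

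Section \ref{sec:calc} recalls the calculus and discusses unique choice, and section \ref{sec:alg} proves algebraic completeness. Section \ref{sec:top} defines topological models, and section \ref{sec:rep} constructs them from algebraic ones. The last section shows which spaces do not suffice. We refer to \cite{Elephant} for topos theory and to \cite{Engelking} for dimension theory.

\section{Higher-order S4 and unique choice}\label{sec:calc}

We use the calculus of \cite[\S2]{AKK}. Types are generated from basic types, $1$ and $\tP$ by products and exponentials. Terms are those of the typed $\lambda$-calculus with constants, together with $\top,\bot,\land,\lor,\Rightarrow,\forall,\exists,=$ and $\Box$. A formula is a term of type $\tP$, and we put $\Diamond=\neg\Box\neg$.

Sequents $\varphi\vdash\psi$ are taken in a context of variables. They obey the rules of intuitionistic predicate logic, with Leibniz's law for all formulas, and the usual equations for $1$, products and exponentials. The operator $\Box$ is monotone, preserves $\top$ and $\land$, and satisfies $\Box\varphi\vdash\varphi$ and $\Box\varphi\vdash\Box\Box\varphi$. Extensionality takes the modal form
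\[
\Box\forall x\,(f(x)=g(x))\vdash f=g,\qquad\qquad \Box(p\Leftrightarrow q)\vdash p=q .
\]
A \emph{theory} $\TT$ is a set of sentences $\alpha$, used as axioms $\top\vdash\alpha$. It is \emph{classical} if it contains $\forall p\,(p\lor\neg p)$.

Let $H$ be a frame, that is, an internal complete Heyting algebra, in a topos $\E$. There is a unique frame map $i:\Omega\to H$, and its right adjoint $\tau$ classifies the top element. The frame is \emph{faithful} if $i$ is monic, or equivalently $\tau i=1$. An \emph{algebraic model} interprets $\tP$ by a faithful frame $H$, and products and exponentials by those of $\E$. Connectives and quantifiers are the operations of $H$, and $\Box$ is $i\tau$. Equality is $i\delta$, where $\delta$ classifies the diagonal. The calculus is sound for these models \cite[\S3]{AKK}.

Call a formula $\theta$ \emph{stable} if $\theta\vdash\Box\theta$, and write $\{y\}$ for $\lambda z.(z=y)$.

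\begin{lem}\label{lem:stable}
\begin{enumerate}
\item[(a)] If $\theta$ is stable and $\theta\vdash\varphi$, then $\theta\vdash\Box\varphi$. Hence $\theta\vdash\Box(\varphi\Rightarrow\psi)$ iff $\theta\land\varphi\vdash\psi$, and $\theta\vdash\Box\forall x\,\varphi$ iff $\theta\vdash\varphi$ in the context extended by $x$.
\item[(b)] The formulas $\top$, $\bot$, $\Box\varphi$ and $s=t$ are stable. Stable formulas are closed under $\land$, $\lor$ and $\exists$.
\item[(c)] $\Box p$ is equivalent to $p=\top$, and $\{y\}=\{y'\}\vdash y=y'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from monotonicity. For equations, apply Leibniz's law to $\Box(s=s)$. For $\exists$, note that $\theta\vdash\exists x\,\theta$ gives $\theta\vdash\Box\exists x\,\theta$ by (a). Disjunction is similar, and the other cases of (b) are immediate. The first claim of (c) follows from propositional extensionality and Leibniz's law. For the second, apply both sides to $y$.
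\end{proof}

\begin{mydef}
\emph{Modal unique choice} is the scheme
\begin{equation}\tag{$\mathrm{UC}_{A,C}$}
\Box\forall x\,\exists y\,\big(r(x)=\{y\}\big)\ \vdash\ \exists f\,\big(r=\lambda x.\{f(x)\}\big),
\end{equation}
where $x:A$, $y:C$, $r:(\tP^C)^A$ and $f:C^A$.
\end{mydef}

\begin{prop}\label{prop:uc}
The scheme $\mathrm{UC}$ holds in every algebraic model. Its instances $\mathrm{UC}_{A,\tP}$ are derivable. For a basic type $C$, the instance $\mathrm{UC}_{\tP,C}$ is not derivable, even classically.
\end{prop}

\begin{proof}
In a model, $\{-\}$ is the transpose $s:C\to H^C$ of $i\delta$. It is monic because $i$ is. Now $i$ preserves joins, $\tau$ preserves meets, and $\tau i=1$. So the two sides of UC are the images under $i$ of the truth values of ``every value of $r$ is in the image of $s$'' and ``$r=s\circ f$ for some $f$''. These statements are equivalent in any topos.

For $C=\tP$, put $f=\lambda x.\exists y\,(r(x)=\{y\}\land y)$. By lemma \ref{lem:stable}(c), the formula $r(x)=\{y\}$ entails $f(x)\Leftrightarrow y$. Being stable, it therefore entails $f(x)=y$. So the premise of UC entails $\Box\forall x\,(r(x)=\{f(x)\})$, and function extensionality gives the conclusion.

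For the last claim, interpret each type by a set with an equivalence relation $\sim$. Let $\tP$ be $\{0,1\}$ with the total relation, and let $C$ be $\{c_0,c_1\}$ with equality. Products are formed componentwise. An exponential consists of the functions preserving $\sim$, with $f\sim g$ iff $x\sim x'$ implies $f(x)\sim g(x')$. Read the logical symbols as in two-valued logic, and $\Box$ as the identity. By induction, every term denotes a function of its variables that preserves $\sim$; for formulas this is automatic. All the rules, and excluded middle, are sound. Any two elements of $\tP^C$ are related, so $p\mapsto\{c_p\}$ is an element $r$ of $(\tP^C)^\tP$. It satisfies the premise of UC. It does not satisfy the conclusion, since every element of $C^\tP$ is constant.
\end{proof}

The corresponding independence of descriptions in Church's type theory is due to Andrews \cite{Andrews}.

\section{Completeness of algebraic semantics}\label{sec:alg}

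Fix a theory $\TT$. In this section $\vdash$ denotes derivability from $\TT$, either with or without UC.

By lemma \ref{lem:stable}, the stable formulas form a first-order hyperdoctrine with equality over the category of types and terms. Its implication is $\Box(-\Rightarrow-)$ and its universal quantifier is $\Box\forall$; the other operations are unchanged. Every stable $\varphi(z,x)$ is equivalent to $\Box\, u(x)$ for the term $u=\lambda x.\varphi$. The hyperdoctrine is therefore a tripos, and we may use the following facts \cite{HJP,Pitts}.

The partial equivalence relations and functional relations of the tripos form a topos $\E_\TT$. Sending a type $A$ to $[A]=(A,=)$, and a term to its graph, preserves finite products. The subobjects of $[A]$ are the stable formulas on $A$ up to equivalence, with the first-order operations just described. The power object of $[A]$ is a quotient of $[\tP^A]$, where $u$ represents the subset $\{x\mid\Box\, u(x)\}$.

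\begin{lem}\label{lem:exp}
If $\mathrm{UC}_{A,C}$ is derivable, the map $[C^A]\to[C]^{[A]}$ induced by application is an isomorphism.
\end{lem}

\begin{proof}
The internal statement that this map is injective is modal function extensionality. For surjectivity, argue internally. The graph of an element of $[C]^{[A]}$ has the form $\Box v(x,y)$ for some $v:\tP^{A\times C}$ satisfying
\[
\Box\forall x\,\exists y\,\big(\Box v(x,y)\land\Box\forall z\,(\Box v(x,z)\Rightarrow z=y)\big).
\]
Put $r=\lambda x.\lambda z.\Box v(x,z)$. The formula in the scope of $\exists y$ is stable and entails $\Box v(x,z)\Leftrightarrow z=y$. By the two extensionality principles it entails $r(x)=\{y\}$. Thus UC provides $f$ with $r=\lambda x.\{f(x)\}$, and $f$ has the given graph.
\end{proof}

In particular $[\tP^A]\cong[\tP]^{[A]}$ always holds, by proposition \ref{prop:uc}.

\begin{lem}\label{lem:frame}
The object $H=[\tP]$, ordered by $\Box(p\Rightarrow q)$, is a faithful frame. Its Heyting operations and its $[A]$-indexed meets and joins are given by the connectives and quantifiers. Moreover $i\tau$ is given by $\Box p$, and $i\delta$ by $x=y$.
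\end{lem}

\begin{proof}
For stable $\theta$ we have $\theta\vdash p\le q$ iff $\theta\land p\vdash q$. So $\le$ is a preorder, and it is antisymmetric by propositional extensionality. By the same equivalence, the rules for the connectives and quantifiers, with $\theta$ as a side hypothesis, are the adjunctions that define the corresponding operations of $H$.

Internally, every subset of $H$ is $\{p\mid\Box u(p)\}$ for some $u$. Its supremum is $\exists p\,(\Box u(p)\land p)$, because for stable $\theta$
\[
\theta\land\exists p\,(\Box u(p)\land p)\vdash q
\quad\text{iff}\quad
\theta\land\Box u(p)\vdash p\le q .
\]
Hence $H$ is a frame.

The map $\tau$ classifies $p=\top$, that is, $\Box p$. It is epic, by the description of the power object of $1$. Since $i$ preserves joins and $\top$, the element $i\tau(p)$ is the supremum of $\{q\mid q=\top\land\Box p\}$, which is $\Box p$. Since $\Box\Box p$ and $\Box p$ are equivalent, $\tau i\tau=\tau$, and so $\tau i=1$. Finally, equations are stable. Thus $\delta(x,y)=\tau(x=y)$, and $i\delta(x,y)$ is $\Box(x=y)$, which equals $x=y$.
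\end{proof}

\begin{thm}\label{thm:alg}
A sequent holds in all algebraic models of $\TT$ iff it is derivable from $\TT$ with $\mathrm{UC}$. There is a single model in which exactly these sequents hold. Its topos has at most $\kappa$ arrows, for any infinite $\kappa$ bounding the size of the language, and its frame is Boolean if $\TT$ is classical.

If all exponential types occurring in the types of the constants, in $\TT$ and in the sequent have the form $\tP^A$, then the first assertion holds without $\mathrm{UC}$.
\end{thm}

\begin{proof}
Soundness is \cite[\S3]{AKK} together with proposition \ref{prop:uc}. Form $\E_\TT$ using UC, and interpret the basic types and constants by themselves. By lemma \ref{lem:exp}, every type $A$ is interpreted by $[A]$. By lemma \ref{lem:frame} and induction, every term is interpreted by its own graph. So $\varphi\vdash\psi$ holds in this model iff $\top\vdash\Box(\varphi\Rightarrow\psi)$ is derivable, that is, iff $\varphi\vdash\psi$ is derivable. The claims about size and Booleanness are clear from the construction.

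For the last assertion, form $\E_\TT$ without UC. The induction uses lemma \ref{lem:exp} only for the exponentials that occur, and for these the lemma still applies.
\end{proof}

Every faithful frame is $f_*\Omega_\F$ for a surjective geometric morphism $f:\F\to\E$ \cite[\S5]{AKK}. The theorem therefore also holds for the geometric models of \cite[\S4]{AKK}.

\section{Topological models}\label{sec:top}

A \emph{modal space} is a set $X$ with three topologies $\cT\subseteq\cR\subseteq\cS$. Topological terms without qualification refer to $\cT$, and so does $\Sh(X)$. We identify a sheaf with its \'etale space.

A subset $D$ of a sheaf is \emph{$\cR$-open} if $s^{-1}D$ is $\cR$-open for every local section $s$, and likewise for $\cS$. Local sections are then open embeddings, and maps of sheaves are local homeomorphisms, for each of the three topologies. Call $D$ \emph{admissible} if it is $\cR$-open and $\cS$-closed. There is a sheaf
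\[
\sH(V)=\{D\subseteq V\mid D\text{ is $\cR$-open and $\cS$-closed in }V\},
\]
and maps $A\to\sH$ correspond to admissible subsets of $A$.

\begin{mydef}\label{def:top}
An \emph{interpretation} over a modal space assigns sheaves to the basic types and global sections to the constants. It puts $\sem{\tP}=\sH$, and uses the cartesian closed structure of $\Sh(X)$ for the other types and for the operations of the $\lambda$-calculus. The arrow $\sem{\Gamma}\to\sH$ of a formula $\varphi$ in context $\Gamma$ is identified with a subset $|\varphi|\subseteq\sem{\Gamma}$. The symbols $\top,\bot,\land,\lor$ are the set-theoretic operations, and
\begin{align*}
|\varphi\Rightarrow\psi|&=\inte_\cR\big(|\varphi|^c\cup|\psi|\big), &
|s=t|&=\{c\mid\sem{s}(c)=\sem{t}(c)\},\\
|\forall x\,\varphi|&=\inte_\cR\big((\pi(|\varphi|^c))^c\big), &
|\exists x\,\varphi|&=\pi|\varphi|,\\
|\Box\varphi|&=\inte_\cT|\varphi| ,
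\end{align*}
where $\pi$ is the projection that omits $x$. The interpretation is a \emph{topological model} if all the sets so obtained are admissible, so that the recursion is everywhere defined. A sequent $\varphi\vdash\psi$ \emph{holds} if $|\varphi|\subseteq|\psi|$. A sentence $\varphi$ is \emph{true at} the points of $|\varphi|\subseteq X$.
\end{mydef}

The interpretation of every type is fixed by the topologies and the basic sheaves. There is no choice of higher-order domains, as there is in a Henkin model. If $\cR=\cS$, propositions are the $\cS$-clopen sets and excluded middle holds.

\begin{exam}\label{ex:special}
If $\cS$ is discrete, every interpretation is a model. It is the geometric model given by $\Sh(X,\cR)\to\Sh(X,\cT)$. If $\cR$ is discrete as well, we have the sheaf semantics of \cite{AK08}, and Kripke semantics is the case where $\cT$ consists of the upsets of a preorder. At the other extreme, if $\cT=\cR=\cS$, then $\sH=1+1$ and we have the classical models of \cite{AB}.
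\end{exam}

\begin{prop}\label{prop:sound}
The calculus with $\mathrm{UC}$ is sound for topological models.
\end{prop}

\begin{proof}
The clauses for connectives, quantifiers and equality are those of first-order logic in $\Sh(X,\cR)$. They commute with pullback along maps of sheaves, and so does $\inte_\cT$, since these maps are local homeomorphisms. This gives the substitution lemma and the first-order rules. The S4 rules hold for any interior operator, and the $\lambda$-equations hold in any cartesian closed category.

For the remaining axioms, represent the free variables by sections near a point $x$. If $\Box(p\Leftrightarrow q)$ is true at $x$, then $p$ and $q$ agree as subsets of a neighbourhood of $x$, and so have the same germ. If $\Box\forall y\,(f(y)=g(y))$ is true at $x$, then $f$ and $g$ agree on all stalks over a neighbourhood, and again have the same germ. If the premise of UC is true at $x$, then over a neighbourhood $r$ takes its values in the image of the monomorphism $\{-\}:\sem{C}\to\sH^{\sem{C}}$. It therefore factors through that monomorphism.
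\end{proof}

\section{Topological models from algebraic ones}\label{sec:rep}

\begin{thm}\label{thm:rep}
Let $H$ be a faithful frame in a topos $\E$ with at most $\kappa\ge\aleph_0$ arrows. There are a modal space $X$ and a full and faithful functor $\Phi:\E\to\Sh(X)$ with the following properties.
\begin{enumerate}
\item[(a)] $\Phi$ preserves finite limits and exponentials, and $\Phi H\cong\sH$.
\item[(b)] $\Phi$ carries every algebraic model on $(\E,H)$ to a topological model in which the same sequents hold.
\item[(c)] In such a model, let $\Delta$ be a set of sentences and $\psi$ a sentence. If $\chi\vdash\psi$ fails for every finite conjunction $\chi$ of members of $\Delta$, then there is a point at which all of $\Delta$ is true and $\psi$ is not.
\item[(d)] If $H$ is Boolean, then $\cR=\cS$. If $\kappa=\aleph_0$, then $(X,\cT)$ is homeomorphic to a subspace of $\RR^3$ of dimension at most one.
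\end{enumerate}
\end{thm}

The proof takes up most of this section.

\paragraph{Worlds.}
In any topos, a frame $H$ is a subframe of a complete Boolean algebra $B$. One may take the $\neg\neg$-stable elements of the frame of nuclei on $H$, as in the proof of Barr's theorem \cite[A4.5, C1]{Elephant}. If $H$ is Boolean, we take $B=H$. We regard $\Omega\subseteq H\subseteq B$ as subframes.

Let $f:\F\to\E$ be the topos of internal sheaves on $B$. It is Boolean, and $f_*\Omega_\F\cong B$. Presented by $B$-valued sets in $\E$, it has at most $\kappa$ arrows. Arrows $\varphi:A\to B$ correspond to subobjects of $f^*A$, and the Boolean operations and quantifiers of $B$ correspond to those of $\F$. The classifying map $A\to\Omega\subseteq B$ of a subobject $R$ corresponds to $f^*R$ \cite[\S\S4--5]{AKK}.

A \emph{world} is a coherent functor $N:\F\to\mathbf{Sets}$ whose values are subsets of $\kappa$. Since $\F$ is Boolean, $N$ preserves all first-order operations. For $A$ in $\E$ we write $N(A)$ for $N(f^*A)$; this functor on $\E$ preserves finite limits, images and finite unions. We write $N[\varphi]\subseteq N(A)$ for the subset determined by $\varphi:A\to B$, and $g(a)$ for $N(f^*g)(a)$.

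The completeness and L\"owenheim--Skolem theorems, in their categorical form \cite{MR77}, give the following.
\begin{enumerate}
\item[(G)] If no finite subfamily of a family of arrows $\varphi_\alpha:A\to B$ has meet $\bot$, then $\bigcap_\alpha N[\varphi_\alpha]\neq\emptyset$ for some world $N$.
\end{enumerate}
Consequently $\varphi\le\psi$ iff $N[\varphi]\subseteq N[\psi]$ for all $N$. Since $\Omega\to B$ is monic, inclusions of subobjects and equations between arrows of $\E$ can also be tested in worlds. Finally, if the sets $N[\varphi_\alpha]$ cover $N(A)$ for every $N$, then finitely many of the $\varphi_\alpha$ have join $\top$. We cite all of these facts as (G).

Fix a set of \emph{labels} $k$, each having as its \emph{sort} an object $A_k$ of $\E$, with exactly $\kappa$ labels of each sort. A \emph{labelling} of $N$ is a partial function $e$ on labels such that $e(k)\in N(A_k)$, and each element of each $N(A)$ is the value of $\kappa$ labels of sort $A$.

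\begin{lem}\label{lem:zigzag}
Every assignment $e_0$ of elements of $N$, of the right sorts, to finitely many labels extends to a labelling. Any two such extensions are connected by a finite zigzag of inclusions among such extensions.
\end{lem}

\begin{proof}
The first claim holds because $\kappa\cdot\kappa=\kappa$. Given extensions $e$ and $e'$, we choose sublabellings $d\subseteq e$ and $d'\subseteq e'$ that extend $e_0$ and whose domains meet only in the domain of $e_0$. To do so, list the pairs $(A,a)$ with $a\in N(A)$ in a sequence of length $\kappa$, each $\kappa$ times. At each step choose an unused $e$-label of $a$ for $d$, and then an unused $e'$-label of $a$ for $d'$. This is possible because fewer than $\kappa$ labels have been used. Now $e\supseteq d\subseteq d\cup d'\supseteq d'\subseteq e'$.
\end{proof}

\paragraph{The space.}
A \emph{condition} is a pair $(\bar k,R)$, where $\bar k$ is a finite set of labels and $R$ is a subobject of $A_{\bar k}=\prod_{k\in\bar k}A_k$. A labelled world $m=(N,e)$ \emph{satisfies} it if $e(\bar k)$ is defined and lies in $N(R)$. Let $J$ be the set of conditions, together with \emph{dummy} conditions $(\alpha,n)\in\kappa\times\omega$. These involve no labels and are satisfied by every $m$.

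There are at most $2^\kappa$ labelled worlds, so we can choose distinct codes $c_m:\kappa\to\{\sqrt2,\sqrt3\}$ for them. Define $z_m\in[0,\infty)^J$ by $z_m(\alpha,n)=c_m(\alpha)$ at the dummy conditions. At any other condition, let $z_m(j)$ be $\sqrt2$ if $m$ satisfies $j$, and $0$ otherwise. Let $F_m$ be the set of $x\in[0,\infty)^J$ such that
\begin{enumerate}
\item[(i)] $x(j)>0$ iff $m$ satisfies $j$;
\item[(ii)] $x$ differs from $z_m$ in only finitely many coordinates;
\item[(iii)] at most one coordinate of $x$ is a positive rational.
\end{enumerate}
Distinct $z_m$ differ in infinitely many coordinates, so the $F_m$ are disjoint. Let $X$ be their union, and let $\cT$ be the topology it inherits from the product. For $x\in F_m$ we write $m=(N_x,e_x)$.

A \emph{box} is a basic open set
\[
W=\{x\in X\mid x(j)\in V_j\text{ for all }j\in L\},
\]
where $L\subseteq J$ is finite and each $V_j$ is a nonempty interval $[0,r)$ or $(r,r')$ in $[0,\infty)$. We regard this presentation as part of the box. Put $L^+=\{j\in L\mid 0\notin V_j\}$. Let $\bar k_W$ be the set of labels occurring in $L^+$, and let $S_W\subseteq A_{\bar k_W}$ be the intersection of the pullbacks of the subobjects occurring in $L^+$. Thus $(N,e)$ satisfies all of $L^+$ iff $e(\bar k_W)$ is defined and lies in $N(S_W)$. For $x\in W$ put
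\[
\gamma_W(x)=e_x(\bar k_W)\in N_x(S_W).
\]
A box $W'$ \emph{refines} $W$ if it is obtained from $W$ by adding constraints. There is then a projection $\pi:S_{W'}\to S_W$, and $\gamma_W=\pi\gamma_{W'}$ on $W'$.

\begin{lem}\label{lem:box}
Let $W$ be a box.
\begin{enumerate}
\item[(a)] $W\cap F_m$ is nonempty iff $m$ satisfies all of $L^+$, and it is then connected.
\item[(b)] Every pair $(N,c)$ with $c\in N(S_W)$ equals $(N_x,\gamma_W(x))$ for some $x\in W$.
\item[(c)] Let $s$ be a function on $W$. Suppose that each $x\in W$ has a neighbourhood in which $s(y)=s(x)$ whenever $N_y=N_x$ and $e_y\supseteq e_x$. Then $s(x)$ depends only on $(N_x,\gamma_W(x))$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Necessity follows from (i). Suppose that $m$ satisfies $L^+$. In each coordinate, the values allowed by $W$ and (i) then form either $\{0\}$ or a nonempty open interval. Changing finitely many coordinates of $z_m$ to allowed irrational values gives a point of $W\cap F_m$.

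Any point of $W\cap F_m$ can be moved within this set to one with no positive rational coordinate, by moving its one exceptional coordinate. Two points of the latter kind differ in finitely many coordinates, and can be joined by changing these one at a time. Conditions (i)--(iii) hold along all these paths.

(b) This follows from (a) and lemma \ref{lem:zigzag}.

(c) The function $s$ is locally constant on each nonempty $W\cap F_m$, so by (a) it has a constant value $s_m$ there. Let $m=(N,e)$ and $m'=(N,e')$ with $e\subseteq e'$, and let $x\in W\cap F_m$. Then $m'$ satisfies every condition that $m$ does. By (a), every box containing $x$ meets $F_{m'}$, and the hypothesis gives $s_m=s_{m'}$. Now apply lemma \ref{lem:zigzag} to the assignment $\bar k_W\mapsto\gamma_W(x)$.
\end{proof}

\paragraph{The sheaves.}
For $A$ in $\E$ put
\[
\Phi A=\{(x,a)\mid x\in X,\ a\in N_x(A)\}.
\]
A label $k$ of sort $A$ gives a section $\varepsilon_k(x)=(x,e_x(k))$ over the set $U_k$ where $e_x(k)$ is defined. This set is open by (i), and the images of the $\varepsilon_k$ cover $\Phi A$.

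For $g:A\to C$ and labels $k,l$ of sorts $A,C$, the equation $g(e_x(k))=e_x(l)$ expresses that $(N_x,e_x)$ satisfies a certain condition. It therefore defines an open set. Taking $g=1_A$, we see that $\Phi A$ has a unique \'etale topology for which the $\varepsilon_k$ are continuous sections. Taking arbitrary $g$, we see that $\Phi g$ is continuous. The resulting functor $\Phi$ preserves finite limits, since it does so on stalks.

Each $\gamma_W$ is a section of $\Phi S_W$. Since every element has a label, any local section of $\Phi A$ agrees, near any given point, with $g\gamma_W$ for some box $W$ and some $g:S_W\to A$. Here $W$ can be chosen to refine any given box around the point.

For $\varphi:A\to B$ put $|\varphi|=\{(x,a)\mid a\in N_x[\varphi]\}\subseteq\Phi A$. For $\varphi:S_W\to B$ put
\[
W[\varphi]=\{x\in W\mid\gamma_W(x)\in N_x[\varphi]\}.
\]
By (G) and lemma \ref{lem:box}(b),
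\begin{equation}\label{eq:order}
W[\varphi]\subseteq W[\psi]\quad\text{iff}\quad\varphi\le\psi .
\end{equation}

Let $K$ be one of $\Omega$, $H$, $B$. The sets $W[\varphi]$ with $\varphi$ factoring through $K$ form a basis for a topology $\cT_K$, since $W[\varphi]\cap W'[\varphi']$ is empty or equals $(W\cap W')[\varphi\pi\land\varphi'\pi']$. If $\varphi$ classifies $R\subseteq S_W$, then $W[\varphi]$ is the part of $W$ on which the coordinate $(\bar k_W,R)$ is positive. Hence $\cT_\Omega=\cT$. We make $X$ a modal space by setting
\[
\cR=\cT_H,\qquad\cS=\cT_B .
\]
Let $\nabla_K:B\to B$ be the right adjoint of $K\subseteq B$ followed by the inclusion.

\begin{lem}\label{lem:int}
For $\varphi:A\to B$, the $\cT_K$-interior of $|\varphi|$ in $\Phi A$ is $|\nabla_K\varphi|$.
\end{lem}

\begin{proof}
The sections $g\gamma_W$ are open embeddings whose images cover $\Phi A$, and they pull $|\varphi|$ back to $W[\varphi g]$. So it suffices to show that the $\cT_K$-interior of $W[\varphi]$ is $W[\nabla_K\varphi]$, for $\varphi:S_W\to B$. The latter set is $\cT_K$-open and is contained in the former. Conversely, an interior point $x$ lies in some $W'[h]\subseteq W[\varphi]$, where $W'$ refines $W$ and $h$ factors through $K$. By \eqref{eq:order} we have $h\le\varphi\pi$, and hence $h\le\nabla_K\varphi\pi$. Thus $x\in W[\nabla_K\varphi]$.
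\end{proof}

The next lemma says that all continuous data on a box come from $\E$.

\begin{lem}\label{lem:def}
Let $W$ be a box, and write $S=S_W$ and $\gamma=\gamma_W$.
\begin{enumerate}
\item[(a)] Every $\cS$-clopen subset of $W$ is $W[\varphi]$ for a unique $\varphi:S\to B$.
\item[(b)] Every section of $\Phi C$ over $W$ is $g\gamma$ for a unique $g:S\to C$.
\item[(c)] Every map of sheaves $h:\Phi A|_W\to\Phi C|_W$ is given on stalks by $a\mapsto g(\gamma(x),a)$ for a unique $g:S\times A\to C$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case uniqueness follows from (G) and lemma \ref{lem:box}(b).

(a) Let $D\subseteq W$ be $\cS$-clopen. Each $x\in W$ lies in a set $W'[\varphi']$, with $W'$ refining $W$, that is contained in $D$ or in $W\setminus D$. This set contains every $y\in W'$ with $N_y=N_x$ and $e_y\supseteq e_x$. By lemma \ref{lem:box}(c), whether $x\in D$ depends only on $(N_x,\gamma(x))$. So $D$ determines a set $\widehat D$ of pairs $(N,c)$ with $c\in N(S)$.

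For $x$, $W'$ and $\varphi'$ as above, let $\psi_x:S\to B$ correspond to the image under $f^*\pi$ of the subobject given by $\varphi'$. Every $(N,c')$ with $c'\in N[\varphi']$ occurs at a point of $W'[\varphi']$, by lemma \ref{lem:box}(b). Hence the pairs $(N,c)$ with $c\in N[\psi_x]$ all lie in $\widehat D$ if $x\in D$, and all lie outside it otherwise. These pairs include $(N_x,\gamma(x))$. The $\psi_x$ therefore cover $S$ in every world, and by (G) finitely many of them do. Take $\varphi$ to be the join of those among the finitely many for which $x\in D$.

(b) Near each point the section $s$ agrees with some $\varepsilon_k$. So lemma \ref{lem:box}(c) applies, and the value of $s$ at $x$ is an element $\hat s(N_x,\gamma(x))$ of $N_x(C)$. Each $x\in W$ lies in a refinement $W'$ on which $s=g'\gamma_{W'}$ for some $g':S_{W'}\to C$. By lemma \ref{lem:box}(b),
\[
\hat s(N,\pi(c'))=g'(c')\qquad\text{for all $N$ and all }c'\in N(S_{W'}).
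\]
Thus $g'$ coequalizes the kernel pair of $\pi$ in every world, and hence in $\E$. It induces an arrow $g_R:R\to C$ on the image $R\subseteq S$ of $\pi$, and $g_R$ agrees with $\hat s$ on each $N(R)$. The subobjects $R$ so obtained cover $S$ in every world. By (G), finitely many of them have union $S$, and the corresponding $g_R$ agree on intersections. They glue to the required $g$.

(c) Call a label $k$ of sort $A$ \emph{fresh} if it occurs in no condition of $L$. Then $W\cap U_k$ is a box whose associated object is $S\times A$. By (b), we have $h\varepsilon_k=g_k(\gamma,\varepsilon_k)$ on this box, for some $g_k:S\times A\to C$.

Let $k\ne l$ be fresh, and let $c\in N(S)$ and $a\in N(A)$. By lemma \ref{lem:box}(b), there is $x\in W\cap U_k\cap U_l$ with $N_x=N$, $\gamma(x)=c$ and $e_x(k)=e_x(l)=a$. Both $g_k(c,a)$ and $g_l(c,a)$ are then the value of $h$ at $(x,a)$. By (G), all the $g_k$ are the same arrow $g$. Every element of a stalk of $\Phi A$ has a fresh label, so $g$ represents $h$.
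\end{proof}

\begin{proof}[Proof of theorem \ref{thm:rep}]
Lemma \ref{lem:def}(c) for $W=X$, where $S_W=1$, says that $\Phi$ is full and faithful.

(a) By lemma \ref{lem:def}(b) and (c), the comparison map $\Phi(C^A)\to(\Phi C)^{\Phi A}$ acts on sections over a box $W$ as the bijection
\[
\Hom(S_W,C^A)\cong\Hom(S_W\times A,C).
\]
Boxes form a basis, so it is an isomorphism.

Next, send a local section $b$ of $\Phi B$ to the set $b^{-1}|1_B|$. This commutes with restriction, and takes $\varphi\gamma_W$ to $W[\varphi]$, whose complement in $W$ is $W[\neg\varphi]$. By lemma \ref{lem:def}(a) and (b), it is an isomorphism from $\Phi B$ to the sheaf of $\cS$-clopen sets. By lemma \ref{lem:int} and \eqref{eq:order}, the set $W[\varphi]$ is $\cR$-open iff $\varphi=\nabla_H\varphi$, that is, iff $\varphi$ factors through $H$. The isomorphism therefore restricts to $\Phi H\cong\sH$. Under it, the arrow $\Phi\varphi$, for $\varphi:A\to H$, corresponds to the admissible set $|\varphi|$.

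(b) Apply $\Phi$ to the interpretations of the basic types and constants. We claim that each term $t$ is then interpreted by $\Phi\sem{t}$. For the operations of the $\lambda$-calculus this follows from (a). For the logical operations, recall that worlds compute the Boolean operations and quantifiers of $B$ set-theoretically.
\begin{itemize}
\item Finite meets, finite joins and $\exists$ in $H$ are those of $B$.
\item Implication and $\forall$ in $H$ are those of $B$ followed by $\nabla_H$, as one sees by composing adjunctions. By lemma \ref{lem:int}, $\nabla_H$ becomes $\inte_\cR$.
\item The operator $i\tau$ is the restriction of $\nabla_\Omega$ to $H$, and so becomes $\inte_\cT$.
\item The set $|i\delta|$ is the diagonal.
\end{itemize}
These are the clauses of definition \ref{def:top}, so the claim follows by induction. In particular all the sets that arise are admissible. Every world occurs as some $N_x$, so by (G) the two models validate the same sequents.

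(c) Apply (G) to the arrows $1\to B$ given by the members of $\Delta$ and by the complement in $B$ of $\sem{\psi}$. Take any point $x$ whose world is the one obtained.

(d) If $H$ is Boolean, then $B=H$ and so $\cR=\cS$. If $\kappa=\aleph_0$, then $J$ is countable and $X$ is separable and metrizable. Let $X_0$ be the set of points with no positive rational coordinate. It lies in a power of a zero-dimensional space, so $\dim X_0\le0$. Its complement is the union of the countably many closed sets $\{x\mid x(j)=r\}$, for $j\in J$ and $r$ a positive rational. By (iii), each of these has dimension at most $0$ for the same reason. The countable sum theorem gives $\dim(X\setminus X_0)\le0$, and the addition theorem gives $\dim X\le1$. By the Menger--N\"obeling theorem, $X$ embeds in $\RR^3$. For these three theorems see \cite[Ch.~1]{Engelking}.
\end{proof}

Combining theorems \ref{thm:alg} and \ref{thm:rep} with proposition \ref{prop:sound} gives our main result.

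\begin{cor}[Topological completeness]\label{cor:main}
For any theory $\TT$ and any sequent, the following are equivalent:
\begin{enumerate}
\item[(1)] the sequent is derivable from $\TT$ with $\mathrm{UC}$;
\item[(2)] it holds in all algebraic models of $\TT$;
\item[(3)] it holds in all topological models of $\TT$.
\end{enumerate}
There is a single topological model of $\TT$ in which exactly these sequents hold. In it, whenever no finite conjunction from a set $\Delta$ of sentences derivably entails a sentence $\psi$, there is a point at which all of $\Delta$ is true and $\psi$ is not. If $\TT$ is classical, this model has $\cR=\cS$. If the language is countable, its space is a subspace of $\RR^3$ of dimension at most one.
\end{cor}

\begin{rem}
If $\TT$ contains $\forall p\,(p\Rightarrow\Box p)$, then $H=\Omega$ and $\cT=\cR$. We obtain topological completeness for impredicative intuitionistic higher-order logic with unique choice; the intuitionistic theorem of \cite{AB} concerns a predicative fragment. If $\TT$ is also classical, all three topologies coincide. We then obtain the classical completeness theorem of \cite{AB}, over a subspace of $\RR^3$ when the language is countable.
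\end{rem}

\section{Spaces that do not suffice}\label{sec:neg}

In view of the McKinsey--Tarski theorem, one would like to replace the space of corollary \ref{cor:main} by a familiar one. The difficulty is that full exponentials allow the language to detect connectedness.

Take basic types $U$ and $A$, and constants $g:A^U$ and $q:\tP^A$. Use variables $w,w':U$, variables $a,b,c:A$, and a variable $h:\tP^U$. Let $\zeta$ be the sentence $\neg\exists w\,\top$, and put
\begin{align*}
\beta_1&:\ \forall p\,(p\lor\neg p),\\
\beta_2&:\ \forall w,w'\,(w=w'),\\
\beta_3&:\ \forall a,b\,(a=b\lor\Box\, a\ne b)\ \land\ \exists a,b,c\,(a\ne b\land a\ne c\land b\ne c),\\
\beta_4&:\ \forall a\,\Diamond\exists w\,(g(w)=a),\\
\beta_5&:\ \forall a\,\forall h\,\big(\Box\forall w\,(g(w)=a\Rightarrow h(w))\ \lor\ \Box\forall w\,(g(w)=a\Rightarrow\neg h(w))\big),\\
\beta_6&:\ \exists a\,\neg\Box q(a)\ \land\ \forall a\,\Diamond(\zeta\land\Box q(a)).
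\end{align*}
Let $\beta$ be the sentence
\[
\zeta\land\Box\big(\beta_1\land\beta_2\land\beta_3\land(\zeta\Rightarrow\beta_4\land\beta_5\land\beta_6)\big).
\]

\begin{lem}\label{lem:cons}
The sentence $\neg\beta$ is not derivable, even classically and with $\mathrm{UC}$.
\end{lem}

\begin{proof}
We give a Kripke model, as in example \ref{ex:special}. Its points are a chain $b_0<b_1<\cdots$ and incomparable points $t_0,t_1,\dots$, each lying above all the $b_n$. Let $U$ be empty at the $b_n$ and a singleton at the $t_k$. Let $A$ be constantly $\omega$, and let $g$ take the value $k$ at $t_k$. Let $q(k)$ be true at every $t_l$, and true at $b_n$ iff $k<n$.

Then $\zeta$ is true exactly at the $b_n$, and $\beta_1,\beta_2,\beta_3$ are true everywhere. The equation $g(w)=k$ is satisfied at the single point $t_k$ and by a single $w$, which gives $\beta_4$ and $\beta_5$ at each $b_n$. Finally, $\Box q(k)$ is true at $b_n$ iff $k<n$, which gives $\beta_6$. So $\beta$ is true at $b_0$, and proposition \ref{prop:sound} applies.
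\end{proof}

Now suppose that $\beta$ is true at a point $x_0$ of a topological model over a metrizable space $X$. Passing to an open neighbourhood, we may assume that the boxed part of $\beta$ is true everywhere. By $\beta_1$, the complement of every $|\varphi|$ is $\cR$-open. So the connectives and quantifiers are evaluated classically in each stalk, and $\Diamond$ is closure.

By $\beta_2$, the sheaf $\sem{U}$ is an open subset $O\subseteq X$. Its complement $Z=|\zeta|$ contains $x_0$, and $g$ is a section of $\sem{A}$ over $O$. By $\beta_3$, the set on which two sections of $\sem{A}$ agree is clopen in their common domain. In particular, for a section $a$ over an open set $V$, the set
\[
O_a=\{y\in O\cap V\mid g(y)=a(y)\}
\]
is clopen in $O\cap V$.

\begin{lem}\label{lem:conn}
Let $a$ be a section of $\sem{A}$ over $V$, and let $x\in Z\cap V$. Then $x$ is in the closure of $O_a$. In any partition of $O_a$ into open sets, one piece contains all points of $O_a$ sufficiently near $x$.
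\end{lem}

\begin{proof}
The first claim is $\beta_4$. Any union $D$ of pieces is clopen in $O\cap V$, hence admissible, and so defines a section of $\sH^{\sem{U}}$ over $V$. By $\beta_5$, the point $x$ is not in the closure of both $D$ and $O_a\setminus D$.

Suppose that no piece is as claimed. Taking $D$ to be a single piece shows that $x$ is in the closure of no piece. A sequence in $O_a$ converging to $x$ therefore meets infinitely many pieces. Let $D$ be the union of infinitely many of these, omitting infinitely many others. Then $x$ is in the closure of both $D$ and $O_a\setminus D$, a contradiction.
\end{proof}

\begin{thm}\label{thm:neg}
The underivable sentence $\neg\beta$ holds in every topological model whose space $(X,\cT)$ is
\begin{enumerate}
\item[(a)] metrizable with a basis of clopen sets, or
\item[(b)] a subspace of $\RR^2$, or
\item[(c)] Polish, that is, separable and completely metrizable.
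\end{enumerate}
No restriction is placed on $\cR$, on $\cS$, or on the size of the sheaves.
\end{thm}

\begin{proof}
Each of the three properties passes to open subspaces. So we may assume the situation described above and derive a contradiction.

(a) By $\beta_3$ there is a section $a$ near $x_0$. Choose a clopen neighbourhood base $V_0\supseteq V_1\supseteq\cdots$ at $x_0$, and restrict $a$ to $V_0$. The sets $O_a\cap(V_n\setminus V_{n+1})$ form an open partition of $O_a$. None of them has $x_0$ in its closure, contrary to lemma \ref{lem:conn}.

(b) We embed the complete bipartite graph $K_{3,3}$ in the plane. By $\beta_3$, after shrinking $X$ there are three global sections of $\sem{A}$ that are distinct at every point. Let $O_1,O_2,O_3$ be the associated sets $O_a$, which are disjoint and open in $X$. The sets
\[
G_j=\{y\in\RR^2\mid d(y,O_j)<d(y,X\setminus O_j)\}
\]
are disjoint and open in $\RR^2$, and $G_j\cap X=O_j$.

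Let $x\in Z$, and let $D$ be an open disc around $x$. The components of $G_j\cap D$ induce an open partition of $O_j\cap D$. By lemma \ref{lem:conn}, exactly one component $C_j(x,D)$ contains all points of $O_j$ near $x$. If $D'\subseteq D$ is a smaller disc around $x$, then $C_j(x,D')\subseteq C_j(x,D)$.

Fix a disc $D_0$ around $x_0$ and put $C_j=C_j(x_0,D_0)$. Choose a smaller disc $D_1$ around $x_0$ with $O_j\cap D_1\subseteq C_j$ for $j=1,2,3$. By $\beta_6$, the point $x_0$ is not isolated in $Z$. So we can choose distinct points $x_1,x_2,x_3\in Z\cap D_1$. They lie in none of the $G_j$.

Fix $j$ and $l$, and let $D^n\subseteq D_1$ be discs shrinking to $x_l$. The sets $C_j(x_l,D^n)$ are nonempty, open, connected and decreasing. They lie in $C_j$, since they are connected subsets of $G_j\cap D_0$ that meet $O_j\cap D_1$. Choose a point in each, and join the $n$th point to the next by a path within $C_j(x_l,D^n)$. This gives a path in $C_j\cup\{x_l\}$ from a point of $C_j$ to $x_l$.

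Since $C_j$ is path connected, there is therefore an arc from $x_1$ to $x_2$ whose other points lie in $C_j$. There is also an arc in $C_j\cup\{x_3\}$ from $x_3$ to an interior point of the first arc, and we stop it where it first meets that arc. Together they form a tripod with centre in $C_j$ and ends $x_1,x_2,x_3$. The three tripods, for $j=1,2,3$, meet only at their ends. They form a copy of $K_{3,3}$ in the plane, which is impossible.

(c) We first show that countably many sections exhaust the stalks of $\sem{A}$ over $Z$. Fix a countable basis of $X$. For each basic $V$, the Lindel\"of property gives countably many sections $a_{V,n}$ over $V$ such that
\[
\bigcup_n O_{a_{V,n}}=\bigcup\{O_a\mid a\text{ a section over }V\}.
\]
Represent a given germ at $x\in Z$ by a section $a$ over a basic $V$. The sets
\[
O_a\cap O_{a_{V,n}}\setminus\bigcup_{m<n}O_{a_{V,m}}
\]
form an open partition of $O_a$. By lemma \ref{lem:conn}, for some $n$ the sections $a$ and $a_{V,n}$ agree on a set that has $x$ in its closure. Their set of agreement is closed in $V$, so $a(x)=a_{V,n}(x)$.

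Now let $R_{V,n}$ be the set of points of $Z\cap V$ at which $\Box q(a_{V,n})$ is false. It is closed in $Z\cap V$, and by the second half of $\beta_6$ it has empty interior there. So it is nowhere dense in $Z$. By the first half of $\beta_6$ and the preceding paragraph, the countably many sets $R_{V,n}$ cover $Z$. But $Z$ is a nonempty closed subspace of a Polish space, so this contradicts the Baire category theorem.
\end{proof}

Baire category is a familiar obstruction to completeness for quantified logics with countable domains; cf.\ \cite{RS,Kremer}. In (c) the domains are arbitrary, and the countability needed is forced by the higher-order sentence $\beta_5$.

\begin{cor}
For countable theories, the least $n$ such that the calculus with $\mathrm{UC}$ is complete for topological models over subspaces of $\RR^n$ is $3$. The least $d$ such that it is complete for models over metrizable spaces of dimension at most $d$ is $1$. It is not complete for the class of Polish spaces. All three statements hold both for the intuitionistic and for the classical calculus.
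\end{cor}

\begin{proof}
Combine corollary \ref{cor:main} with lemma \ref{lem:cons} and theorem \ref{thm:neg}.
\end{proof}

The proof of theorem \ref{thm:neg}(c) uses separability. We do not know whether the calculus is complete for the class of all completely metrizable spaces.

\end{document}
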